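\documentclass[11pt]{amsart}
\usepackage{amssymb}

\begin{document}
\title{Minimal Matroids with a $k$-Connected Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whittle asked how large a matroid can be if it is minor-minimal subject to having a given set $Z$ as a $k$-connected set. The answer is $|Z|$ for $k=2$, and Boros and Oxley recently showed that it is $3|Z|-4$ for $k=3$. We determine the order of growth for every $k$: when $|Z|\ge 3(k-1)$, the maximum is $2^{\Theta(k)}|Z|$. Thus it is always linear in $|Z|$, but the coefficient is exponential in $k$. One lemma for the upper bound resembles the Strong Splitter Theorem of Kingan and Lemos, in that one unit of rank costs a bounded number of elements, with connectivity to $Z$ in place of rank. As an application of the construction used for the lower bound, we show that excluded minors for the matroids of branch-width at most $k$ can have exponentially many elements. So the bound $(6^k-1)/5$ of Geelen, Gerards, Robertson and Whittle is best possible apart from its base.
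\end{abstract}

\bigskip

\section{\bf Introduction}

We use the notation of Oxley [14]. For a matroid $M$ on $E$, the {\it connectivity function} is $\lambda(X)=r(X)+r(E-X)-r(M)=r(X)+r^*(X)-|X|$. It is symmetric and submodular, it is the same for $M$ and $M^*$, and $\lambda(X)\le r(X)$. For disjoint sets $X$ and $Y$, let $\kappa(X,Y)$ be the minimum of $\lambda(A)$ over all $A$ with $X\subseteq A\subseteq E-Y$. This number does not increase when an element outside $X\cup Y$ is deleted or contracted. For $k\ge 2$, a subset $Z$ of $E$ is a {\it $k$-connected set} if
\[
\lambda(A)\ge \min\{|A\cap Z|,\ |Z-A|,\ k-1\}\qquad\hbox{for all }A\subseteq E.
\]
Brettell, Jowett, Oxley, Semple and Whittle [3] use such sets to describe the highly connected parts of a matroid. We call $M$ {\it minimal} for the $k$-connected set $Z$ if there is no $e\in E-Z$ such that $Z$ is $k$-connected in $M\backslash e$ or in $M/e$. Let $f(k,n)$ be the largest size of a matroid that is minimal for a $k$-connected set with $n$ elements.

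In 1966 Tutte showed that every element of a connected matroid can be either deleted or contracted without losing connectedness [16]. It follows that $f(2,n)=n$. For $3$-connected matroids, the basic tool for removing elements is Seymour's Splitter Theorem of 1980 [15]. In 2012 Kingan and Lemos strengthened it by grouping the steps according to the rank [12].

\bigskip
\noindent{\bf Theorem 1.1.} {\it Let $M$ be a $3$-connected matroid with a $3$-connected proper minor $N$. When $N$ is a wheel or a whirl, assume it is the largest minor of $M$ of its kind. Put $m=r(M)-r(N)$. Then $M$ has $3$-connected minors $M_0,\dots,M_m$, each a minor of the next, such that $M_0\cong N$ and each step raises the rank by one and adds at most three elements.} $\qed$
\bigskip

Its proof rests on a lemma about a single step: either some element can be removed, or the step is short. The rank then controls the number of elements.

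In 2014 Chen and Whittle [5], extending work of Huynh and van Zwam [11], proved that if a matroid has enough elements outside $Q\cup R\cup S\cup T$, then one of them can be removed without changing $\kappa(Q,R)$ or $\kappa(S,T)$. This deals with two pairs of sets. Keeping a set $Z$ $k$-connected involves on the order of $|Z|^{2k-2}$ pairs.

Whittle posed the problem of finding $f(k,n)$, together with the extremal matroids (see [2]). In 2026 Boros and Oxley solved the case $k=3$ [2]. Their bound is the following.

\bigskip
\noindent{\bf Theorem 1.2.} {\it For $n\ge 4$, $f(3,n)=3n-4$.} $\qed$
\bigskip

We know of no earlier linear bound for any $k\ge 4$. Our first result gives one. It preserves all the small connectivities within an arbitrary set $Z$ at the same time.

\bigskip
\noindent{\bf Theorem 1.3.} {\it Suppose $k\ge 2$ and $Z$ is a set of elements of a matroid $M$ with $|E(M)|>2k\,16^{k-1}|Z|$. Then there are an element $e\in E(M)-Z$ and a matroid $M'\in\{M\backslash e,M/e\}$ such that, for every $X\subseteq Z$,
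\[
\min\{\kappa_{M'}(X,Z-X),\,k-1\}=\min\{\kappa_{M}(X,Z-X),\,k-1\}.
\]}
\bigskip

For edge cuts in graphs, a result of this kind was proved by Chalermsook et al.\ [4], with a coefficient that is polynomial in $k$. Our main theorem shows that no polynomial is enough for matroids.

\bigskip
\noindent{\bf Theorem 1.4.} {\it Suppose $k\ge 2$ and $n\ge 3(k-1)$. Then
\[
\frac{2^{\lfloor (k-1)/36\rfloor}}{4k}\,n\ \le\ f(k,n)\ \le\ 2k\,16^{k-1}\,n.
\]
Moreover, the upper bound holds for every $n$.}
\bigskip

Thus $f(k,n)=2^{\Theta(k)}n$ as $k\to\infty$, uniformly in $n\ge 3(k-1)$. This settles the order of growth in Whittle's problem. It does not give the exact value of $f(k,n)$, the base of the exponential, or the extremal matroids, and these remain open for $k\ge 4$. In the third section we apply the construction behind the lower bound to branch-width.

\section{\bf Proof of the Main Theorem}

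Throughout this section $h=k-1$. We prove Theorem 1.3 first and then construct the examples.

For the first three lemmas, fix a matroid $M$ on $E$ and a set $Z\subseteq E$ for which no element satisfies the conclusion of Theorem 1.3. Put $W=E-Z$. Call a set $A\subseteq E$ {\it tight} if
\[
\lambda(A)=\kappa(A\cap Z,Z-A)\le h.
\]
The complement of a tight set is tight. We have no bound on $r(M)$ in advance, so we work with
\[
\rho(P)=\kappa(P,Z)=\min\{\lambda(D):P\subseteq D\subseteq W\}\qquad(P\subseteq W).
\]
Observe that $\rho$ is non-negative and non-decreasing, that $\rho(\emptyset)=0$, and that $\rho(W)=\lambda(Z)\le |Z|$.

\bigskip
\noindent{\bf Lemma 2.1.} {\it Suppose $A$ is tight and $P\subseteq W$. Then
\begin{enumerate}
\item[(i)] $\lambda(P\cap A)\le\lambda(P)$; and
\item[(ii)] $\rho(P\cap A)+\rho(P-A)\le\rho(P)+2h$.
\end{enumerate}}
\bigskip

\noindent{\bf Proof.} The sets $P\cup A$ and $A$ have the same intersection with $Z$, so $\lambda(P\cup A)\ge\lambda(A)$. Now (i) follows from submodularity. For (ii), choose $D$ with $P\subseteq D\subseteq W$ and $\lambda(D)=\rho(P)$. Applying submodularity to $D$ and $A$, and to $D$ and $E-A$, we get
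\[
\lambda(D\cap A)+\lambda(D-A)+\lambda(D\cup A)+\lambda(D\cup(E-A))\le 2\lambda(D)+2h.
\]
The sets $D\cup A$ and $D\cup(E-A)$ meet in $D$, so the last two terms on the left add up to at least $\lambda(D)$. The first two are at least $\rho(P\cap A)$ and $\rho(P-A)$. $\qed$
\bigskip

In the next lemma we cross a separation of $M\backslash e$ with one of $M/e$, as in the Bixby--Coullard inequality. The induction at the end is modelled on that of Geelen, Gerards, Robertson and Whittle [8]. Li and Chen [13] use the function $\rho$ in a similar induction.

\bigskip
\noindent{\bf Lemma 2.2.} {\it Suppose $e\in W$. Then there are partitions $(A_1,A_2)$ and $(B_1,B_2)$ of $E-e$ into tight sets such that, whenever $e\in P\subseteq W$,
\begin{equation}\label{drop}
\rho(P\cap A_i\cap B_j)<\rho(P)\qquad\hbox{for all }i,j\in\{1,2\}.
\end{equation}
Moreover, every $P\subseteq W$ satisfies
\begin{equation}\label{small}
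|P|\le (4^{\rho(P)}-1)/3.
\end{equation}}
\bigskip

\noindent{\bf Proof.} As $M\backslash e$ does not satisfy the conclusion of Theorem 1.3, there is a partition $(A_1,A_2)$ of $E-e$ with
\[
\lambda_{M\backslash e}(A_1)<\min\{\kappa_M(A_1\cap Z,A_2\cap Z),\,h\}\le\lambda_M(A_1).
\]
On the other hand,
\[
\lambda_M(A_1)-\lambda_{M\backslash e}(A_1)=[r(A_2\cup e)-r(A_2)]-[r(M)-r(M\backslash e)]\le 1.
\]
So this difference equals one, $A_1$ is tight, and $e\notin{\rm cl}(A_2)$. By symmetry, $A_2$ is tight and $e\notin{\rm cl}(A_1)$. The same argument in $M^*$ gives a partition $(B_1,B_2)$ of $E-e$ into tight sets with $e\notin{\rm cl}^*(B_1)$ and $e\notin{\rm cl}^*(B_2)$. The sets $A_i\cup e$ and $B_j\cup e$ are complements of tight sets, so they are tight too.

Let $e\in P\subseteq W$, and choose $D$ with $P\subseteq D\subseteq W$ and $\lambda(D)=\rho(P)$. Put $C=D\cap A_i\cap B_j$. Since $C\cup e=D\cap(A_i\cup e)\cap(B_j\cup e)$, two applications of Lemma 2.1(i) give $\lambda(C\cup e)\le\lambda(D)$. The element $e$ is in neither the closure nor the coclosure of $C$, so $\lambda(C\cup e)=\lambda(C)+1$. Hence $\rho(P\cap A_i\cap B_j)\le\lambda(C)<\rho(P)$, which is \eqref{drop}.

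We prove \eqref{small} by induction on $|P|$. It is clear when $P$ is empty. Otherwise choose $e\in P$. By \eqref{drop}, $P-e$ is the union of four sets on which $\rho$ is at most $\rho(P)-1$. Therefore $|P|\le 1+4(4^{\rho(P)-1}-1)/3=(4^{\rho(P)}-1)/3$. $\qed$
\bigskip

We say that a tight set $A$ {\it splits} a subset $P$ of $W$ if both $\rho(P\cap A)$ and $\rho(P-A)$ exceed $2h$. The following is our counterpart of Theorem 1.1.

\bigskip
\noindent{\bf Lemma 2.3.} {\it Suppose $P\subseteq W$ and no tight set splits $P$. Then there is a sequence $\emptyset=P_0\subseteq P_1\subseteq\dots\subseteq P_m=P$ such that, for $i\in\{1,\dots,m\}$,
\begin{enumerate}
\item[(i)] $\rho(P_i)>\rho(P_{i-1})$; and
\item[(ii)] $|P_i-P_{i-1}|\le 16^h$.
\end{enumerate}
In particular, $|P|\le 16^h\rho(P)$.}
\bigskip

\noindent{\bf Proof.} We use induction on $|P|$, and may assume $P\ne\emptyset$. Choose $e\in P$ and take the partitions given by Lemma 2.2. As $A_1$ does not split $P$, one of $\rho(P\cap A_1)$ and $\rho(P\cap A_2)$ is at most $2h$, say the first. Likewise, we may assume $\rho(P\cap B_1)\le 2h$. Put $P'=P\cap A_2\cap B_2$. By \eqref{drop}, $\rho(P')<\rho(P)$. By \eqref{small},
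\[
|P-P'|\le 1+|P\cap A_1|+|P\cap B_1|\le 1+2(16^h-1)/3\le 16^h.
\]
No tight set splits $P'$, because $\rho$ is non-decreasing. Take the sequence for $P'$ and append $P$. $\qed$
\bigskip

It remains to cut $W$ into sets that cannot be split. Here we follow the recursion used for graphs in [4].

\bigskip
\noindent{\bf Proof of Theorem 1.3.} Suppose there is no such element, so that the three lemmas apply. Put $c=(2h+1)16^h$. We show, by induction on $|P|$, that
\[
|P|\le c\,(\rho(P)-2h)\qquad\hbox{whenever $P\subseteq W$ and $\rho(P)>2h$.}
\]
If no tight set splits $P$, this follows from Lemma 2.3, since $\rho(P)\le(2h+1)(\rho(P)-2h)$. If a tight set $A$ splits $P$, then $P\cap A$ and $P-A$ are non-empty and the induction hypothesis applies to both. By Lemma 2.1(ii),
\[
|P|\le c\,(\rho(P\cap A)+\rho(P-A)-4h)\le c\,(\rho(P)-2h).
\]
Thus $|W|\le c|Z|$ when $\rho(W)>2h$. When $\rho(W)\le 2h$, no tight set splits $W$, and Lemma 2.3 gives the same inequality. Hence $|E|\le(c+1)|Z|\le 2k\,16^{k-1}|Z|$; a contradiction. $\qed$
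\bigskip

We turn to the examples. The next lemma turns a family of sets into a family of non-spanning sets of a matroid, assuming only that the $j$-fold intersections are small. For $j=2$ it gives the elementary split matroids of B\'erczi et al.\ [1], and for $j=2$ and $d=1$ the paving matroids of Hartmanis [9].

\bigskip
\noindent{\bf Lemma 2.4.} {\it Suppose $j\ge 2$, $d\ge 1$ and $R\ge 2(j-1)d$ are integers. Let $(F_\alpha:\alpha\in I)$ be a family of subsets of a finite set $S$, any $j$ of which have at most $R-2(j-1)d$ common elements. For $J\subseteq I$, let $F_J=\bigcap_{\alpha\in J}F_\alpha$, where $F_\emptyset=S$, and let
\[
g_J(X)=R-d|J|+|X-F_J|.
\]
Then
\[
r(X)=\min\bigl\{|X|,\ \min\{g_J(X):|J|<j\}\bigr\}
\]
is the rank function of a loopless matroid on $S$.}
\bigskip

\noindent{\bf Proof.} We have $g_J\ge 1$ when $|J|<j$. So $0\le r(X)\le|X|$, and $r(X)=1$ when $|X|=1$. Adding an element to $X$ raises each term in the minimum by zero or one, and so does the same to $r$. Only submodularity is left.

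If $r(X)=|X|$, then, for every $Y$,
\[
r(X\cup Y)+r(X\cap Y)\le r(Y)+|X-Y|+|X\cap Y|=r(X)+r(Y).
\]
So we may assume $r(X)=g_J(X)$ and $r(Y)=g_{J'}(Y)$, where $|J|,|J'|<j$. Since $F_{J\cap J'}\supseteq F_J\cup F_{J'}$ and $F_{J\cup J'}=F_J\cap F_{J'}$, comparing the contributions of each element gives
\[
|X-F_J|+|Y-F_{J'}|\ge|(X\cup Y)-F_{J\cap J'}|+|(X\cap Y)-F_{J\cup J'}|.
\]
Therefore
\[
r(X)+r(Y)\ge g_{J\cap J'}(X\cup Y)+g_{J\cup J'}(X\cap Y).
\]
The first term on the right is at least $r(X\cup Y)$. If $|J\cup J'|<j$, the second is at least $r(X\cap Y)$. Otherwise $j\le|J\cup J'|\le 2(j-1)$, so $|F_{J\cup J'}|\le R-d|J\cup J'|$. In this case the second term is at least $|X\cap Y|$, and so again at least $r(X\cap Y)$. $\qed$
\bigskip

By Erd\H{o}s's argument for Ramsey numbers [7], a random family satisfies this hypothesis with $j$ and $R$ logarithmic in its size. We also use Hoeffding's inequality [10]: a sum of $m$ independent random variables with values in $\{0,1\}$ exceeds its mean by $x\ge0$ or more with probability at most $\exp(-2x^2/m)$, and the same bound holds below the mean.

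\bigskip
\noindent{\bf Lemma 2.5.} {\it Let $s=\lfloor h/36\rfloor$, $q=6s$ and $N=2^s$, and suppose $N\ge 2h$. Let $P$ and $V$ be disjoint sets with $|P|=2h$ and $|V|=N$. Then there are a loopless rank-$q$ matroid $K$ on $P\cup V$ and, for each $e\in V$, a partition $(F_e^1,F_e^2)$ of $(P\cup V)-e$, such that
\begin{enumerate}
\item[(i)] each of the $2N$ sets $F_e^i$ contains exactly $h$ elements of $P$, and any two of them share at most $h-2q$ elements of $P$;
\item[(ii)] every element of $V$ is in $F_e^1$ for some $e$;
\item[(iii)] $V$ spans $K$, and $r_K(F_e^i)\le q-1$; and
\item[(iv)] if $X\subseteq F_e^i\cap P$ and $|X|\ge h-q$, then $r_K(X)=q-1$ and $r_K(X\cup e)=q$.
\end{enumerate}}
\bigskip

\noindent{\bf Proof.} Observe that $h\ge 6q$, and that $N\ge 2h$ forces $s\ge 10$. Put $j=2s$. Divide $P$ into $h$ pairs. For each $e\in V$, put one element of each pair in $F_e^1$ and the other in $F_e^2$, and put each element of $V-e$ in one of these two sets. Make all the choices independently and uniformly at random.

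For $e\ne e'$, the size of $F_e^i\cap F_{e'}^{i'}\cap P$ is binomial with parameters $h$ and $1/2$. As $h-2q\ge h/2+h/6$, statement (i) fails with probability at most
\[
2N^2\exp(-h/18)\le 2\cdot 4^s\exp(-2s)<1/3.
\]
Statement (ii) fails with probability at most $N2^{1-N}<1/3$.

Next, fix $j$ of the sets $F_e^i$ and $j$ elements. The sets cannot all contain all the elements if two of the sets have the same subscript, if two of the elements form a pair, or if one of the elements is one of the subscripts. In every other case the $j^2$ incidences are independent. So the probability that some $j$ of the sets have $j$ common elements is at most
\[
\binom{2N}{j}\binom{N+2h}{j}2^{-j^2}\le\frac{(2N)^{2j}\,2^{-j^2}}{(j!)^2}=\frac{4^j}{(j!)^2}<1/3.
\]
Fix an outcome that avoids these three events. Since $q=3j$, Lemma 2.4 applies with $d=1$ and $R=q$. Let $K$ be the resulting matroid.

Clearly $r(K)\le q$ and $r_K(F_e^i)\le q-1$. If two sets indexed by $J$ have the same subscript, then $F_J$ is empty. If not, $F_J$ avoids the $|J|$ subscripts. In both cases $|V-F_J|\ge|J|$ for $|J|<j$. As $|V|\ge q$, it follows that $r_K(V)=q$, and we have (iii).

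Let $X$ be as in (iv), so that $|X|\ge q$. If $J$ indexes some set other than $F_e^i$, then $|X-F_J|\ge q$ by (i). So, among the terms that define $r_K(X)$ and $r_K(X\cup e)$, only the one given by $F_e^i$ alone can be less than $q$. Its value is $q-1$ at $X$ and $q$ at $X\cup e$. $\qed$
\bigskip

\noindent{\bf Proof of Theorem 1.4.} A set $Z$ is $k$-connected if and only if $\kappa(X,Z-X)\ge\min\{|X|,|Z-X|,h\}$ for all $X\subseteq Z$. So the upper bound follows from Theorem 1.3.

For the lower bound, let $s$, $q$ and $N$ be as in Lemma 2.5. The ground set of $U_{h,n}$ is a $k$-connected set, so $f(k,n)\ge n$. This suffices when $N<2h$. Assume $N\ge 2h$. Put $t=\lfloor n/(2h)\rfloor$, and note that $t\ge n/(4k)$. We shall construct a minimal matroid with $n+tN$ elements.

Take $t$ disjoint copies of the matroid in Lemma 2.5. Let $W$ be the union of the copies of $V$. Let $Z$ consist of the copies of $P$ and $n-2ht$ new elements, and put $E=Z\cup W$. Let $L$ be the direct sum of the $t$ copies, with the new elements added as loops. Then $r(L)=tq$ and $W$ spans $L$. For $e\in W$, let $F_e^1$ and $F_e^2$ be the sets in the copy containing $e$, and put $X_e=F_e^1\cap Z$ and $Y_e=F_e^2\cap Z$.

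By Lemma 2.5(i), we can apply Lemma 2.4 to the subsets $X_e$ of $Z$, with $j=2$, $d=q-1$ and $R=h$. Adding the elements of $W$ as loops, we get a matroid $Q$ on $E$ with
\begin{equation}\label{Q}
r_Q(T)=\min\Bigl\{|T\cap Z|,\ h,\ \min_{e\in W}\bigl(h-q+1+|(T\cap Z)-X_e|\bigr)\Bigr\}.
\end{equation}
Let $M$ be the matroid union of $L$ and $Q$. By the Matroid Union Theorem (see [6] and [14, Section 11.3]),
\begin{equation}\label{union}
r_M(A)=\min\{r_L(T)+r_Q(T)+|A-T|:T\subseteq A\}.
\end{equation}

First, we show that $Z$ is $k$-connected in $M$. Given $A\subseteq E$, take a set $T$ attaining the minimum in \eqref{union}. According to which term attains the minimum in \eqref{Q}, one of the following holds:
\begin{enumerate}
\item[(a)] $r_M(A)\ge r_L(A\cap W)+|A\cap Z|$;
\item[(b)] $r_M(A)\ge r_L(A)+h$;
\item[(c)] for some $e\in W$ with $|A\cap X_e|\ge h-q$,
\[
r_M(A)\ge r_L(A\cap(W\cup X_e))+h-q+1+|(A\cap Z)-X_e|.
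\]
\end{enumerate}
(If $|T\cap X_e|<h-q$, then the term for $e$ in \eqref{Q} exceeds $|T\cap Z|$. This explains the condition in (c).)

Let $(A,B)$ be a partition of $E$, and put $a=|A\cap Z|$ and $b=|B\cap Z|$. We claim that
\begin{equation}\label{main}
r_M(A)+r_M(B)\ge tq+h+\min\{a,b,h\}.
\end{equation}
Whichever of (a), (b) and (c) hold for $A$ and for $B$, the two terms involving $r_L$ add up to at least $r_L(W)=tq$. If each of $A$ and $B$ satisfies (a) or (b), the other terms add up to $a+b$, $a+h$, $h+b$ or $2h$, and \eqref{main} follows because $a+b=n\ge 3h$. By symmetry, we may now assume that $A$ satisfies (c), for the element $e$.

If $B$ satisfies (a), then $|(A\cap Z)-X_e|+b\ge|Z-X_e|\ge 2h$, so
\[
r_M(A)+r_M(B)\ge tq+(h-q+1)+2h\ge tq+2h.
\]
If $B$ satisfies (c), for an element $e'$, then $|(A\cap Z)-X_e|+|(B\cap Z)-X_{e'}|\ge n-2h\ge h$, so
\[
r_M(A)+r_M(B)\ge tq+2(h-q+1)+h\ge tq+2h.
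\]
Suppose $B$ satisfies (b). Put $A'=A\cap(W\cup X_e)$. To reach $tq+2h$ again, it is enough to show that
\[
r_L(A')+r_L(B)+|A\cap Y_e|\ge tq+q-1.
\]
This is clear if $|A\cap Y_e|\ge q$. Otherwise $|B\cap Y_e|\ge h-q$. Then, by Lemma 2.5(iv), both $A'$ and $B$ have rank at least $q-1$ in the copy containing $e$, and the one that contains $e$ has rank $q$ there. Each of the other $t-1$ copies contributes at least $q$ to $r_L(A')+r_L(B)$. The total is at least $tq+q-1$, and \eqref{main} is proved.

By \eqref{union}, $r(M)\le tq+h$, and \eqref{main} with $A=\emptyset$ gives equality. So \eqref{main} says that $Z$ is $k$-connected in $M$.

Second, we show that $M$ is minimal. For every $e\in W$, taking $T=F_e^1$ in \eqref{union} gives
\[
r_M(F_e^1)\le(q-1)+(h-q+1)=h.
\]
Both $F_e^1$ and its complement contain at least $h$ elements of $Z$. Hence $\lambda_M(F_e^1)\ge h$, and so $E-F_e^1$ spans $M$.

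Fix $e\in W$. By Lemma 2.5(ii), $e\in F_{e'}^1$ for some $e'$. As $e$ is not a loop of $L$, it is not a loop of $M$. Therefore
\[
\lambda_{M/e}(F_{e'}^1-e)\le r_{M/e}(F_{e'}^1-e)\le h-1,
\]
and $Z$ is not $k$-connected in $M/e$. Since $E-F_{e'}^1$ spans $M$, we have $r(M\backslash e)=r(M)$. The set $G=E-(F_e^1\cup e)$ meets the copy containing $e$ in $F_e^2$. Thus $r_M(G)\le r_L(G)+h\le r(M)-1$, and
\[
\lambda_{M\backslash e}(F_e^1)=r_M(F_e^1)+r_M(G)-r(M)\le h-1.
\]
So $Z$ is not $k$-connected in $M\backslash e$ either. We conclude that $f(k,n)\ge n+tN\ge Nn/(4k)$. $\qed$
\bigskip

\section{\bf An Application to Branch-Width}

In this section we use Lemma 2.4 to find large excluded minors. A {\it branch-decomposition} of a matroid $M$ is a tree whose leaves are the elements of $M$ and whose other vertices have degree three. Each edge of the tree displays a partition $(X,E-X)$, and its {\it width} is $\lambda(X)+1$. The {\it branch-width} of $M$ is the least $k$ such that $M$ has a branch-decomposition with all widths at most $k$. The matroids of branch-width at most $k$ form a minor-closed class. In 2003 Geelen, Gerards, Robertson and Whittle bounded the size of its excluded minors [8].

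\bigskip
\noindent{\bf Theorem 3.1.} {\it For $k\ge 2$, every excluded minor for the class of matroids of branch-width at most $k$ has at most $(6^k-1)/5$ elements.} $\qed$
\bigskip

We know of no published exponential lower bound. The next result supplies one.

\bigskip
\noindent{\bf Theorem 3.2.} {\it Suppose $k$ is sufficiently large. Then the class of matroids of branch-width at most $k$ has an excluded minor with $3^{\lfloor k/6\rfloor}$ elements.}
\bigskip

\noindent{\bf Proof.} We construct a matroid, show that three of its hyperplanes never cover it, and then compute branch-widths.

First, put $s=\lfloor k/6\rfloor$, $j=2s$ and $N=3^s$, and let $S$ be a set of size $N$. For each $e\in S$, partition $S-e$ into $F_e^1$, $F_e^2$ and $F_e^3$, placing all elements independently and uniformly at random. We call these $3N$ indexed sets {\it blocks}. A triple of blocks, with repetitions allowed, is {\it complete} if it consists of $F_e^1$, $F_e^2$ and $F_e^3$ for some $e$. With probability tending to one as $k\to\infty$,
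\begin{enumerate}
\item[(a)] any $j$ blocks have fewer than $j$ common elements; and
\item[(b)] the union of a triple that is not complete misses at least $3k$ elements.
\end{enumerate}
Indeed, as in Lemma 2.5, (a) fails with probability at most
\[
\binom{3N}{j}\binom{N}{j}3^{-j^2}\le\frac{3^j}{(j!)^2}.
\]
A triple that is not complete misses each element other than its subscripts with probability at least $2/9$, independently. By Hoeffding's inequality, (b) fails with probability at most $27N^3\exp(-N/20)$ for large $k$. Fix an outcome satisfying (a) and (b). Since $k\ge 3j$, Lemma 2.4 applies to the blocks with $d=1$ and $R=k$. Let $M$ be the resulting loopless matroid. It has rank at most $k$, and every block has rank at most $k-1$.

Second, we show that $S$ is not the union of three sets of rank less than $k$. If $r(X)<k$, then $|X|<k$, or $|X-F_J|<|J|$ for some $J$ with $1\le|J|<j$. So either $X$ lies in a block, or there are two blocks each of which misses fewer than $k$ elements of $X$. Suppose $S=X_1\cup X_2\cup X_3$, where each $X_i$ has rank less than $k$. Choose blocks $F_1,F_2,F_3$ with $|X_i-F_i|<k$. By (b), every such choice is a complete triple. Two blocks of a complete triple determine the third, so there is only one choice for each $F_i$. Hence $X_i\subseteq F_i$ for all $i$. But a complete triple does not cover $S$; a contradiction. In particular, $r(M)=k$.

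Third, suppose $M$ has a branch-decomposition with all widths at most $k$. If both sides of a displayed partition were spanning, its width would be $k+1$. So we can direct each edge of the tree away from a non-spanning side. Some vertex has all its edges directed towards it. If it has degree three, then $S$ is the union of three non-spanning sets. If it is a leaf $e$, then $S$ is the union of the non-spanning sets $S-e$ and $\{e\}$. Neither is possible, so $M$ has branch-width greater than $k$.

Finally, let $e\in S$. The matroid $M/e$ has rank $k-1$, so its branch-width is at most $k$. The blocks $F_e^1$, $F_e^2$ and $F_e^3$ are non-empty by (b). Take a branch-decomposition of $M\backslash e$ in which they are the sets of leaves of the three branches at one vertex. Every displayed partition has a side contained in a block, and so has width at most $k$. Thus every proper minor of $M$ has branch-width at most $k$. $\qed$
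\bigskip

Combining the last two theorems, we obtain the order of growth here as well.

\bigskip
\noindent{\bf Corollary 3.3.} {\it The largest excluded minor for the class of matroids of branch-width at most $k$ has $2^{\Theta(k)}$ elements.} $\qed$
\bigskip

\bigskip
\noindent{\bf References}
\bigskip

\begin{enumerate}

\item K. B\'erczi, T. Kir\'aly, T. Schwarcz, Y. Yamaguchi and Y. Yokoi (2023). Hypergraph characterization of split matroids. {\it Journal of Combinatorial Theory Series A} {\bf 194}, 105697.

\item S. Boros and J. Oxley (2026). On $k$-connected sets in matroids. arXiv:2610.29979.

\item N. Brettell, S. Jowett, J. Oxley, C. Semple and G. Whittle (2025). What is a 4-connected matroid? {\it Electronic Journal of Combinatorics} {\bf 32}.

\item P. Chalermsook, S. Das, Y. Kook, B. Laekhanukit, Y. P. Liu, R. Peng, M. Sellke and D. Vaz (2021). Vertex sparsification for edge connectivity. {\it Proceedings of the ACM-SIAM Symposium on Discrete Algorithms}, 1206--1225.

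\item R. Chen and G. Whittle (2014). Intertwining connectivity in matroids. {\it SIAM Journal on Discrete Mathematics} {\bf 28}, 1402--1404.

\item J. Edmonds (1968). Matroid partition. In {\it Mathematics of the Decision Sciences, Part 1}, American Mathematical Society, Providence, 335--345.

\item P. Erd\H{o}s (1947). Some remarks on the theory of graphs. {\it Bulletin of the American Mathematical Society} {\bf 53}, 292--294.

\item J. F. Geelen, A. M. H. Gerards, N. Robertson and G. P. Whittle (2003). On the excluded minors for the matroids of branch-width $k$. {\it Journal of Combinatorial Theory Series B} {\bf 88}, 261--265.

\item J. Hartmanis (1959). Lattice theory of generalized partitions. {\it Canadian Journal of Mathematics} {\bf 11}, 97--106.

\item W. Hoeffding (1963). Probability inequalities for sums of bounded random variables. {\it Journal of the American Statistical Association} {\bf 58}, 13--30.

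\item T. Huynh and S. H. M. van Zwam (2014). Intertwining connectivities in representable matroids. {\it SIAM Journal on Discrete Mathematics} {\bf 28}, 188--196.

\item S. R. Kingan and M. Lemos (2014). Strong Splitter Theorem. {\it Annals of Combinatorics} {\bf 18}, 111--116. (arXiv:1201.4427, 2012.)

\item Z. Li and Z. Chen (2026). Connectivity of matroids with breadth-critical tangles. arXiv:2611.23686.

\item J. G. Oxley (2011). {\it Matroid Theory}, second edition. Oxford University Press, New York.

\item P. D. Seymour (1980). Decomposition of regular matroids. {\it Journal of Combinatorial Theory Series B} {\bf 28}, 305--359.

\item W. T. Tutte (1966). Connectivity in matroids. {\it Canadian Journal of Mathematics} {\bf 18}, 1301--1324.

\end{enumerate}

\end{document}
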